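\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\val}{\mathrm{val}}

\title{Every Sofic Shift Is the Trace of a Six-Dimensional SFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nonempty one-dimensional sofic shift is the projective $\Z$-subdynamics, or trace, of a six-dimensional subshift of finite type. Three dimensions suffice unless the sofic shift is sparse. The main step is a simulation theorem that stores nothing on the zero symbol: every effective subshift containing the zero point is the image of the trace of a $\Z^6$-SFT under a symbol map for which zero has only one preimage. We deduce that a sparse or hereditary subshift is the trace of a $\Z^6$-SFT if and only if it is effective.
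\end{abstract}

\section{Introduction}

A $d$-dimensional subshift of finite type, or SFT, consists of the colorings of $\Z^d$ that obey a finite list of local rules. The vertical columns of these colorings form a one-dimensional subshift, the \emph{projective subdynamics} or \emph{trace} $T(X)$ of the SFT $X$. We call a subshift a \emph{$d$-trace} if it is the trace of some $\Z^d$-SFT.

The problem we study is to determine which sofic shifts are traces. Pavlov and Schraudner \cite{PaSc15} solved it for $d=2$. A subshift $Y$ has a \emph{universal period} if there are $p$ and $t$ such that each point of $Y$ differs in at most $t$ coordinates from a point of $Y$ of period $p$. They proved that every sofic shift without a universal period is a $2$-trace, and that no infinite subshift with a universal period is. The basic examples of the second kind are the \emph{sparse} subshifts, in which all but boundedly many coordinates of each point hold one fixed symbol, called zero. One of them is $X_{\leq k}$, the set of binary sequences with at most $k$ ones.

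Salo and T\"orm\"a \cite{SaTo25} showed that this obstruction is specific to the plane, by realizing $X_{\leq 2}$ as a $3$-trace. They asked which sofic shifts with a universal period are $d$-traces when $d \geq 3$. Our main theorem says that from dimension six on there is no obstruction at all.

\begin{theorem}
\label{thm:Main}
Every nonempty sofic $\Z$-shift is a $d$-trace for all $d \geq 6$. If it is not sparse, then it is a $d$-trace for all $d \geq 3$.
\end{theorem}

Every trace is \emph{effective}, that is, defined by a computably enumerable set of forbidden words. Conversely, Hochman \cite{Ho09} showed that every effective subshift is a factor of a $3$-trace, and the dimension was lowered to two in \cite{AuSa13,DuRoSh12}. These constructions write their computation on all cells and erase it with the factor map. We show that the computation can be confined to the cells where the simulated sequences are nonzero, however rare those are.

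\begin{theorem}
\label{thm:Simulation}
Let $Y \subset A^\Z$ be an effective subshift with $0^\Z \in Y$. There exist an SFT $X \subset \Gamma^{\Z^6}$ and a symbol map $\phi : \Gamma \to A$ such that $\phi^{-1}(0) = \{0\}$ and $\phi(T(X)) = Y$.
\end{theorem}

This often lets us remove the symbol map altogether. Guillon \cite{Gu11} proved that an effective subshift is a $2$-trace if it contains a sofic shift of positive entropy. We obtain two characterizations that need no such subsystem. A binary subshift is \emph{hereditary} if it is closed under changing ones into zeros.

\begin{theorem}
\label{thm:Characterization}
Let $Y$ be a nonempty $\Z$-subshift.
\begin{enumerate}
\item If $d \geq 6$ and $Y$ is hereditary or has a universal period, then $Y$ is a $d$-trace if and only if it is effective.
\item If $Y$ has a universal period and at least two periodic points, the same equivalence holds for all $d \geq 3$.
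\end{enumerate}
\end{theorem}

Theorem~\ref{thm:Main} follows from this and \cite{PaSc15}, since sofic shifts are effective and a subshift with a universal period and only one periodic point is sparse. For an example of another kind, the \emph{squarefree shift} consists of the indicator functions of those subsets of $\Z$ that miss a residue class modulo $p^2$ for every prime $p$. It is hereditary and effective, and its only periodic point is $0^\Z$.

\begin{corollary}
The squarefree shift is a $6$-trace.
\end{corollary}

A cellular automaton is \emph{asymptotically nilpotent} if all its orbits converge to the zero configuration. Theorem~\ref{thm:Simulation} also determines the complexity of two decision problems.

\begin{corollary}
\label{cor:Complexity}
Let $d \geq 6$. Among $\Z^d$-SFTs with a given zero symbol, having a sparse trace is $\Sigma^0_3$-complete, and asymptotic nilpotency of the vertical shift is $\Pi^1_1$-complete.
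\end{corollary}

Theorem~\ref{thm:Main} answers Question~3 of \cite{SaTo25} for every $d \geq 6$. For $d \in \{3,4,5\}$ it reduces the question to sparse sofic shifts, a case we do not settle. Corollary~\ref{cor:Complexity} answers the analogue of their Question~7 for $d \geq 6$.

\section{Preliminaries}

\subsection{Symbolic dynamics}

Alphabets are finite. The \emph{support} $\supp(x)$ of a configuration $x \in A^{\Z^d}$ is the set of its nonzero cells. A \emph{column} of $x$ is its restriction to a line parallel to the last axis. The zero symbol of $A^k$ is $(0,\ldots,0)$, and a sequence over $A^k$ consists of $k$ sequences over $A$, called its \emph{tracks}.

A subshift conjugate to an SFT is an SFT. A $d$-trace is also a $(d+1)$-trace, since we can add a direction along which all configurations are constant.

For a subgroup $\Lambda \leq \Z^d$ of finite index, a \emph{$\Lambda$-SFT} is a subset of $A^{\Z^d}$ defined by forbidding finitely many patterns at all positions in $\Lambda$.

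\begin{lemma}
\label{lem:Union}
A subshift that is a finite disjoint union of $\Lambda$-SFTs is an SFT.
\end{lemma}

\begin{proof}
For large $\ell$, membership in each piece can be tested on balls of radius $\ell$, and by compactness no two configurations from different pieces agree on such a ball. Suppose $x$ agrees with some element of the union on every ball of radius $\ell+1$. The elements used for adjacent centers lie in the same piece. Hence all of them do, and so does $x$.
\end{proof}

\subsection{Effective subshifts}

A subset of a Cantor space is \emph{effectively closed} if its complement is a computably enumerable union of cylinders. By compactness, projections of such sets are effectively closed. In particular traces are effective, which gives one direction of Theorem~\ref{thm:Characterization}. We use the following simulation theorem.

\begin{theorem}[\cite{AuSa13,DuRoSh12}]
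\label{thm:Rows}
Let $V$ be an effective $\Z$-subshift. There is a $\Z^2$-SFT that a symbol map sends onto the set of configurations whose rows are all equal and belong to $V$. Both can be computed from a machine that enumerates forbidden words for $V$.
\end{theorem}

\subsection{Conventions and the idea of the construction}

Distances are Euclidean, and $B(p,r)$ is a closed ball. A \emph{$c$-chain} is a finite sequence of points with consecutive distances at most $c$. We write points of $\R^4$ as $(y,x)$, where $y \in \R^2$ is the \emph{fiber coordinate} and $x = (j,h) \in \R^2$ is the \emph{base coordinate}. The $h$-axis is vertical, with unit vector $e$, and the point $(y,j,h)$ lies \emph{over} $(y,j) \in \R^3$.

Local rules cannot see across a large region of zeros, so two configurations of an SFT with distant supports can be superimposed. To control the columns, one must therefore force supports to run into each other. This is the strategy of \cite{SaTo25}, where two of any three surfaces through a column collide.

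We construct a closed family of connected subsets of $\Z^4$ in which \emph{any two members intersect, wherever they are placed}, and in which some member has boundedly many points on each column. We then use two more dimensions to store in every nonzero cell a description of the whole configuration. Nearby cells compare their descriptions, and the intersection property forces all of them to agree.

\section{Webs in $\R^4$}
\label{sec:Webs}

We begin in the plane. Call a finite set $N$ of nonzero vectors \emph{skew} if no two of them point in opposite directions.

\begin{definition}
An \emph{$N$-polygon} is a nonempty bounded open convex polygon whose sides have outer normals in $N$. An \emph{$N$-carpet} is the complement in $\R^2$ of finitely many pairwise disjoint $N$-polygons, called its \emph{holes}.
\end{definition}

A carpet contains the boundaries of its holes. The next proof is modeled on the linked gaps in Newhouse's gap lemma \cite{Ne79}, but it needs no thickness assumption.

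\begin{lemma}[Fundamental lemma of carpets]
\label{lem:Carpets}
Let $N$ be skew. There is a constant $c$ such that for any $N$-carpets $C_1, C_2$ and points $p_i \in C_i$, there are paths in $C_i$ from $p_i$ to a common point, both contained in $B(p_1, c|p_1-p_2|)$.
\end{lemma}

\begin{proof}
We first show that two boundary points $q,q'$ of an $N$-polygon are joined by a boundary arc of diameter $O(|q-q'|)$. Choose sides containing $q$ and $q'$. If they are parallel, then they coincide because $N$ is skew, and the segment $[q,q']$ is such an arc. Otherwise their lines meet at a point $o$, at one of finitely many angles. The possibly degenerate triangle $qoq'$ then has diameter $O(|q-q'|)$, and by convexity it contains one of the two arcs.

It follows that two points $p,p'$ of a carpet are joined in it by a path of diameter $O(|p-p'|)$: follow the segment and go around each hole along a short arc. So it suffices to find a point of $C_1 \cap C_2$ at distance $O(|p_1-p_2|)$ from $p_1$.

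If $p_2 \in C_1$, we are done. Otherwise $p_2$ lies in a hole $H_1$ of $C_1$. Let $q \in C_1$ be the point where the segment from $p_2$ to $p_1$ leaves $H_1$. If $q \in C_2$, we are done. Otherwise $q$ lies in a hole $H_2$ of $C_2$. Let $q'$ be the point where the segment from $q$ back to $p_2$ leaves $H_2$.

The open segment $(q,q')$ lies in the $N$-polygon $H_1 \cap H_2$, and its endpoints lie on the boundary. A short boundary arc from $q$ to $q'$ is covered by the closed sets $\partial H_1$ and $\partial H_2$, and meets both. Since it is connected, it contains a point of $\partial H_1 \cap \partial H_2 \subset C_1 \cap C_2$.
\end{proof}

Fix a skew set $N$ of rational vectors and open simplices $\Delta_1, \ldots, \Delta_M \subset \R^4$ with rational vertices. We assume that the fiber components of the outer normals of their $5M$ facets are nonzero and pairwise nonparallel. These components then form a skew set $N'$. The actual choices are made in Section~\ref{sec:Sparse}.

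\begin{definition}
A \emph{cavity of type $i$} is a set $p + t\Delta_i$ with $p \in \R^4$ and $t>0$. A \emph{web} is a set
\[ W = (\R^2 \times C) \setminus \bigcup \mathcal H, \]
where $C$ is an $N$-carpet, called the \emph{base}, and $\mathcal H$ is a finite family of pairwise disjoint cavities.
\end{definition}

For each $x \in C$, the fiber $\{y \mid (y,x) \in W\}$ is an $N'$-carpet.

\begin{lemma}
\label{lem:Webs}
There are a constant $c_0$ and a function $R$ with the following property. If $W_1,W_2$ are webs, $p_i \in W_i$ and $|p_1-p_2| \leq D$, then there are $c_0$-chains in $W_i \cap B(p_i,R(D))$ from $p_i$ to a common point.
\end{lemma}

\begin{proof}
We first lift steps from the base. Let $(y,x) \in W$ and $x' \in C$ with $|x-x'| \leq 1$. We claim that $(y',x') \in W$ for some $y'$ with $|y-y'| = O(1)$. Suppose $(y,x')$ lies in a cavity $H$. One of the linear inequalities defining $H$ fails at $(y,x)$, so at $(y,x')$ it holds with margin $O(1)$. Moving $y$ along the fiber component of the corresponding outer normal, we leave $H$ after distance $O(1)$. The exit point lies on $\partial H$, hence in no cavity.

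Now apply Lemma~\ref{lem:Carpets} to the two bases. We get $1$-chains from the base coordinates of $p_1$ and $p_2$ to a common point $x$, inside a ball of radius $O(D)$. In a shortest such chain, nonconsecutive points are more than $1$ apart, so its length is bounded in terms of $D$. Lift the chains to the webs. They end in the two fibers over $x$, at a distance bounded in terms of $D$. Applying Lemma~\ref{lem:Carpets} to these fibers completes the proof.
\end{proof}

\section{A web with sparse columns}
\label{sec:Sparse}

For a web $W$, let $\widehat W$ be the set of points of $\Z^4$ at distance at most $1$ from $W$. Every point of $\R^4$ is within distance $1$ of $\Z^4$. We identify a hole $H$ of the base with $\R^2 \times H$.

\begin{proposition}
\label{prop:SparseWeb}
For suitable $N$ and $\Delta_1,\ldots,\Delta_M$ there are integers $k_0, \kappa$ such that for every $R$, some web $W$ containing the origin has the following properties.
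\begin{enumerate}
\item Each column contains at most $k_0$ points of $\widehat W \cap B(0,R)$.
\item Each ball of radius $n \geq 1$ meets at most $\kappa n^4$ holes and cavities.
\end{enumerate}
\end{proposition}

We work from large scales to small ones. At each scale the base looks like a union of thin diagonal strips, and passing to the next scale multiplies the number of strips on a column by at most a constant. Between the two scales we undo this increase by adding cavities. The constants are chosen in the order $m$, $M$ and $G$, then $K$, the simplices, $\theta$, and finally the scale ratio $b$ and the set $N$.

\subsection{The base}

Let $b$ be a large integer. Let $N$ consist of four pairwise nonparallel rational vectors, one within angle $b^{-3}$ of each of the diagonals $(\pm1,\pm1)$. A \emph{level-$n$ tile} is a closed convex quadrilateral with side lengths in $[b^n/2, 2b^n]$ that has one outer normal within angle $b^{-3}$ of each diagonal.

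We subdivide a tile of level $n \geq 1$ as follows. For each side, take the point at distance $b^{n-1}$ inward from its midpoint, and draw through it the line whose normal is the corresponding vector of $N$. Inside the tile, this line stays at distance $b^{n-1} + O(b^{n-3})$ from the side. The four lines cut the tile into a central piece, four corners and four strips.

The interior of the central piece is an $N$-polygon, and we make it a hole. We cut each strip crosswise, by exactly diagonal segments, into pieces of length $b^{n-1}(1+O(1/b))$. For large $b$, these pieces and the corners are tiles of level $n-1$.

Start from one tile $Q$ of a large level $n_0$ and subdivide down to level $0$. The holes define an $N$-carpet $C$. A \emph{level-$n$ strand} is the product of $\R^2$ with the closed $2b^{n-1}$-neighborhood of a side of a level-$n$ tile in this subdivision. For $1 \leq n \leq n_0$, these strands cover $\R^2 \times (C \cap Q)$, and they have two further properties.

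\begin{itemize}
\item[(S1)] A set of diameter at most $10b^n$ meets at most $m$ strands of level $n$, where $m \geq 4$ is an absolute constant.
\item[(S2)] For each level-$n$ strand $s$ there is an affine function $h_s(y,j) = \pm j + \text{const}$ such that $|h - h_s(y,j)| \leq 3b^{n-1}$ on $s$. Hence for $u \in \R^3$ and $r \geq b^{n-1}$, the part of $s$ over $B(u,r)$ lies within distance $5r$ of $(u,h_s(u))$.
\end{itemize}

Property (S1) holds because the level-$n$ tiles have disjoint interiors, area at least $b^{2n}/5$ and diameter at most $4b^n$. For (S2), use the diagonal line through the midpoint of the side.

\subsection{The cavities}

Put $M = 4 + |\Z^3 \cap B(0,130)|$. Take a regular simplex in $\R^4$ centered at the origin, with inradius $1.1$ and no vertical facet. Its circumradius is $4.4$. There is an absolute constant $G$ such that every sufficiently small perturbation $\Delta$ of it satisfies
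\[ B(0,1) \subset \Delta \subset B(0,5), \]
and each facet $F$ of $\Delta$ lies on the graph of an affine function $h_F : \R^3 \to \R$ with $|\nabla h_F| \leq G$.

Choose rational perturbations $\Delta_1,\ldots,\Delta_M$ that satisfy the assumption of Section~\ref{sec:Webs} and the following condition.
\begin{itemize}
\item[(T)] For facets $F_1,F_2,F_3$ of three different simplices and any choice of signs, the vectors $\nabla h_{F_i} \pm (0,0,1)$ are linearly independent.
\end{itemize}
This is possible, since we only need finitely many nonzero polynomials in the gradients not to vanish. We also use the notation $h_F$ for facets of cavities.

Given a finite family $\mathcal H$ of pairwise disjoint cavities, put
\[ S = \bigl(B(0,b^{n_0}) \times (C \cap Q)\bigr) \setminus \bigcup \mathcal H, \]
and let $S(u,r)$ be the part of $S$ over $B(u,r)$. A cavity is \emph{active at $(u,r)$} if its boundary comes within distance $r$ of $S(u,r)$.

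\begin{definition}
The family $\mathcal H$ is \emph{$(n,r,k)$-good} if for every $u \in \R^3$,
\begin{itemize}
\item[(G1)] at most $k$ strands of level $n$ meet $S(u,r)$, and
\item[(G2)] at most three cavities are active at $(u,r)$, and their types are distinct.
\end{itemize}
\end{definition}

Both conditions persist when $r$ decreases. A strand cannot be cut near the boundary of an existing cavity, since cavities must stay disjoint. Condition (G2) bounds the number of strands on a column that are protected in this way.

\begin{lemma}
\label{lem:Step}
There are $K \geq 1$ and $\theta \in (0,1/200]$, independent of $b$ and $n_0$, with the following property. Let $1 \leq n \leq n_0$, $K < k \leq mK$ and $b^{n-1}/\theta \leq r \leq b^n$. Then every $(n,r,k)$-good family extends to an $(n,\theta r,k-1)$-good family. The added cavities are translates of the sets $(3r/50)\Delta_i$.
\end{lemma}

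\begin{proof}
Put $\rho = r/200$ and $r' = \theta r$, so that $b^{n-1} \leq r' \leq \rho$. Throughout the proof, $S$ and the word ``active'' refer to the set defined by the \emph{old} cavities, those of the given family.

By (G1), each set $S(u,2\rho)$ meets at most $k$ strands of level $n$. We go through the finitely many $u \in \rho\Z^3$ for which it meets exactly $k$, and for each of them add one new cavity that contains the part of one such strand over $B(u,2\rho)$. Every ball $B(v,r')$ lies in $B(u,2\rho)$ for some $u \in \rho\Z^3$, so this gives (G1) with parameters $r'$ and $k-1$. While doing so, we maintain the following invariant.
\begin{itemize}
\item[$(*)$] For each $v \in \R^3$, at most three cavities, old or new, are active at $(v,r')$, and their types are distinct.
\end{itemize}
It holds at the start. At the end it implies (G2), because adding cavities only shrinks $S$. Consider now the step for a grid point $u$.

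\emph{Choosing the strand.}
For each of the $k$ strands $s$ that meet $S(u,2\rho)$, put $p_s = (u,h_s(u))$. By (S2), the part of $s$ over $B(u,2\rho)$ lies in $B(p_s,10\rho)$. Call $s$ \emph{blocked} if $B(p_s,61\rho)$ meets an existing cavity $H$.

Suppose $H$ is old. The ball $B(p_s,10\rho)$ contains a point of $S(u,2\rho)$, which is outside $H$. So $B(p_s,61\rho)$ meets a facet $F$ of $H$, and $H$ is active at $(u,r)$ since $71\rho < r$. There are at most $15$ such facets, and $|h_s(u) - h_F(u)| \leq 61(G+1)\rho$.

If $H$ is new, then by the construction below it lies within $61\rho$ of a point over an earlier grid point. That point is within $122\rho$ of $p_s$, and there are fewer than $M$ possibilities for it.

Thus the heights $h_s(u)$ of the blocked strands are covered by a number of intervals of length $\rho$ that depends only on $G$ and $M$. The strands belonging to one interval all meet a set of diameter $21\rho$, so by (S1) there are at most $m$ of them. Let $K$ be the resulting bound on the number of blocked strands. Since $k > K$, some strand $s$ is not blocked. We add the cavity
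\[ H = p_s + te + 12\rho\Delta_i \]
for suitable $i$ and $t \in [0,\rho]$. For every such choice, $B(p_s,10\rho) \subset H \subset B(p_s,61\rho)$. Hence $H$ removes the required part of $s$ and is disjoint from the existing cavities.

\emph{Choosing the type.}
Call \emph{rivals} the old cavities that are active at $(u,r)$, and the new cavities added for grid points within distance $130\rho$ of $u$. There are fewer than $M$ rivals, and we choose a type $i$ that none of them has.

If $H$ is active at $(v,r')$, then $|v-u| \leq 63\rho$. In that case every other cavity active at $(v,r')$ is a rival, and $S(v,r') \subset S(u,r)$. In particular, the types in $(*)$ remain distinct.

\emph{Choosing the height.}
Consider facets $F_1,F_2,F_3$ of three rivals of distinct types, a facet $F_4$ of $H$, and level-$n$ strands $s_1,\ldots,s_4$, not necessarily distinct, that meet $S(u,r)$. There are at most $J = (5MmK)^4$ such choices. By (T), the equations
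\[ h_{F_a}(v) = h_{s_a}(v), \qquad a = 1,2,3, \]
have a unique solution $v^*$, which does not depend on $t$. Changing $t$ changes $h_{F_4}$ by the same amount, so the inequality
\begin{equation}
\label{eq:Generic}
|h_{F_4}(v^*) - h_{s_4}(v^*)| \geq \frac{\rho}{3J}
\end{equation}
fails only for $t$ in an interval of length $2\rho/(3J)$. We choose $t \in [0,\rho]$ so that \eqref{eq:Generic} holds for all choices.

Suppose that $H$ and three other cavities are active at $(v,r')$. The latter are rivals of distinct types. Each of the four has a facet $F_a$ within distance $r'$ of a point of $S(v,r')$, and this point lies in a level-$n$ strand $s_a$. By (S2),
\[ |h_{F_a}(v) - h_{s_a}(v)| \leq (2G+5)r', \qquad a = 1,\ldots,4. \]
The first three inequalities give $|v - v^*| \leq c_1 r'$. The fourth then bounds the left side of \eqref{eq:Generic} by $c_2 r'$. Here $c_1$ and $c_2$ depend only on the simplices $\Delta_i$. Choosing $\theta$ with $c_2\theta < 1/(600J)$ makes this impossible, so $(*)$ is preserved.
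\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SparseWeb}]
Fix a large $b \geq \theta^{-mK}$. The empty family is $(n_0,b^{n_0},mK)$-good. Suppose we have an $(n,b^n,mK)$-good family. Applying Lemma~\ref{lem:Step} a total of $(m-1)K$ times and then decreasing the radius, we get an $(n,b^{n-1},K)$-good family. By (S2), each $S(u,b^{n-1})$ is now covered by $K$ sets of diameter $10b^{n-1}$. If $n \geq 2$, then (S1) shows that the family is $(n-1,b^{n-1},mK)$-good.

We end with a $(1,1,K)$-good family. Let $W$ be the web with these cavities and base $C$. For every $u \in \R^3$, the set $S(u,1)$ is covered by $K$ balls of radius $5$. So for any translate of $S$, each column has at most $k_0 = 13K$ lattice points within distance $1$ of it.

Take $x$ on the boundary of the central hole of $Q$. All cavities have diameter at most $0.6\, b^{n_0}$, so $W$ contains a point $(y,x)$ with $|y| \leq 0.6\, b^{n_0}$. The sets $W$ and $S$ agree within distance $b^{n_0-1}/2$ of this point. Translating it to the origin and taking $n_0$ large gives the first claim.

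The holes and cavities are convex, their diameters are bounded below, and each contains a ball whose radius is a fixed fraction of its diameter. Here we regard the holes as planar sets. So one that meets a ball of radius $n$ contains a ball of fixed radius inside the concentric ball of radius $n+1$. The holes are pairwise disjoint, as are the cavities, and comparing volumes gives the second claim.
\end{proof}

\section{The subshift $Z$}

\begin{definition}
A set $E \subset \Z^4$ is \emph{weblike} if for all $p \in E$ and integers $n \geq 1$, there is a web $W$ with at most $\kappa(n+1)^4$ holes and cavities such that $p \in \widehat W$ and $\widehat W \cap B(p,n) \subset E$.
\end{definition}

\begin{lemma}
\label{lem:Weblike}
Put $c = c_0+2$.
\begin{enumerate}
\item The weblike sets form an effective subshift of $\{0,1\}^{\Z^4}$ that is closed under arbitrary unions.
\item Any two nonempty weblike sets intersect, and any two points of a weblike set are joined by a $c$-chain in it.
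\item Some nonempty weblike set $E_0$ has at most $k_0$ points on each column.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $p$ and $n$, the condition depends only on $E \cap B(p,n)$. The webs in question are described by a bounded number of real parameters, so the condition is a first-order statement about the ordered field $\R$ with rational coefficients. It is decidable by Tarski's theorem \cite{Ta51}. Invariance under translations and closure under unions are immediate.

Let $E_1,E_2$ be weblike and $p_i \in E_i$. Take the webs given by the definition for some $n \geq R(|p_1-p_2|+2)+2$, with $R$ as in Lemma~\ref{lem:Webs}. Apply that lemma to points of the webs within distance $1$ of $p_1$ and $p_2$, and round the chains to $\Z^4$. This gives $c$-chains in $E_i$ from $p_i$ to a common point, which proves both parts of the second claim.

For a web $W$ from Proposition~\ref{prop:SparseWeb}, the set $\widehat W$ is weblike: given $p$ and $n$, discard the holes and cavities that miss $B(p,n+1)$. Let $E_0$ be a limit point of these sets as the radius in the proposition tends to infinity. It contains the origin.
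\end{proof}

Let $Y \subset A^\Z$ be an effective subshift that contains $0^\Z$. Theorem~\ref{thm:Simulation} is trivial if this is its only point, so we assume it has others.

\begin{definition}
The subshift $Z \subset (A^{k_0})^{\Z^4}$ consists of the configurations whose support is weblike and in which every track of every column belongs to $Y$.
\end{definition}

\begin{lemma}
\label{lem:Z}
The subshift $Z$ is effective, and every point of $Y$ is a track of one of its columns.
\end{lemma}

\begin{proof}
Effectiveness follows from Lemma~\ref{lem:Weblike}. Let $y \in Y$. For $u \in \Z^3$, list the heights of the points of $E_0$ over $u$ as $h_1(u) < h_2(u) < \cdots$. On track $i$ of the column over $u$, write $h \mapsto y_{h - h_i(u)}$ if $h_i(u)$ exists, and $0^\Z$ otherwise. The support of this configuration is $\bigcup_{t \in \supp(y)} (E_0 + te)$, which is weblike.
\end{proof}

\section{SFT implementation}

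Call an SFT \emph{cohesive} if it contains the zero configuration and the distance between the supports of any two of its nonzero configurations is bounded by a constant.

\subsection{The alphabet and local rules}

We write $\Z^6 = \Z^2 \times \Z^4$ and call $\Z^2 \times \{p\}$ the \emph{plane at $p$}. Each nonzero plane will store a point of $Z$ in a Toeplitz sequence, a coding device we take from \cite{BaSa19,Ba19}.

\begin{proposition}
\label{prop:Cover}
There are a cohesive SFT $X_0 \subset \Gamma_0^{\Z^6}$ and a symbol map $\psi : \Gamma_0 \to A^{k_0}$ with $\psi^{-1}(0) = \{0\}$ such that $\psi(X_0)$ is the set of configurations $(a,p) \mapsto z_p$ for $z \in Z$.
\end{proposition}

\begin{proof}
Let $U = \Z^4 \cap B(0,c)$, let $q_0,q_1,\ldots$ be a computable enumeration of $\Z^4$, and let $\val$ be the $2$-adic valuation. We use symbols with three fields: a \emph{data field} and a \emph{local field}, both in $(A^{k_0})^U$, and a \emph{parity bit}.

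A sequence of such symbols \emph{encodes} $z \in Z$ if all its local fields equal $z|_U$, and there is a $2$-adic integer $\xi$ with the following property. Whenever $\val(i-\xi) = n < \infty$, the symbol at $i \in \Z$ has data field $(z_{q_n+s})_{s \in U}$ and parity bit $n \bmod 2$.

The parity bits determine $\xi$. Indeed, if $\val(\xi-\xi') = n < \infty$, then an integer $i$ with $\val(i-\xi) = n+1$ has $\val(i-\xi') = n$. Therefore a sequence encodes at most one $z$.

Let $V$ be the set of sequences that encode some $z \in Z$ with $z_0 \neq 0$. It is shift-invariant, and it is a projection of the effectively closed set of triples consisting of the sequence, $z$ and $\xi$. So $V$ is an effective subshift. Let $P$ be the $\Z^2$-SFT that Theorem~\ref{thm:Rows} gives for $V$. Its symbols have the three fields, through the symbol map.

Let $\Gamma_0$ be the alphabet of $P$ together with a new symbol $0$. Put $\psi(0) = 0$, and let $\psi$ send each other symbol to entry $0$ of its local field, which we may assume is nonzero. The SFT $X_0$ has two rules.
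\begin{enumerate}
\item Every plane is either all zero or a configuration of $P$.
\item Suppose the cell $(a,p)$ is nonzero and entry $s \in U$ of its local field is nonzero. Then $(a,p+s)$ is nonzero and has the same parity bit, and entry $0$ of its data field equals entry $s$ of the data field of $(a,p)$.
\end{enumerate}
The first rule is local, since it suffices to forbid the patterns forbidden in $P$ and a zero next to a nonzero symbol within a plane.

Let $x \in X_0$. If the plane at $p$ is nonzero, let $z^p \in Z$ be the configuration it encodes, translated so that its origin lies at $p$. Then $p \in \supp(z^p)$. If also $p+s \in \supp(z^p)$ for some $s \in U$, the second rule shows that the plane at $p+s$ is nonzero, uses the same $\xi$, and satisfies $z^{p+s} = z^p$. By the chains of Lemma~\ref{lem:Weblike}, the plane at every $q \in \supp(z^p)$ is nonzero and has $z^q = z^p$.

If the plane at $p'$ is also nonzero, then $\supp(z^p)$ and $\supp(z^{p'})$ have a common point $q$, so $z^p = z^q = z^{p'}$. Thus all nonzero planes describe the same $z \in Z$, and they lie exactly at the points of $\supp(z)$. Hence $\psi(x)$ has the required form.

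Conversely, given $z \in Z$, fix $\xi \notin \Z$ and use it to encode, on the plane at each $p \in \supp(z)$, the configuration $q \mapsto z_{p+q}$. Both rules hold. Finally, $X_0$ is cohesive because nonempty weblike sets intersect.
\end{proof}

\subsection{Separating the tracks}

It remains to move the tracks to separate columns. As with the binary recoding in \cite{SaTo25}, we replace symbols by horizontal words. Cohesiveness ensures that distant parts of a configuration align these words in the same way.

\begin{lemma}
\label{lem:Tracks}
Let $X \subset (A^k)^{\Z^d}$ be a cohesive SFT, where $d \geq 2$ and $A$ is any alphabet containing $0$. There is a cohesive SFT $X' \subset A^{\Z^d}$ whose trace is the set of all tracks of columns of $X$.
\end{lemma}

\begin{proof}
Put $L = 2^{2k+1}$. Replace each symbol by a word of length $L$ along the first axis. For $0 \leq t < k$, this word holds track $t$ at the two positions $4^t$ and $2 \cdot 4^t$, and it is zero elsewhere. The image of $X$ is an SFT for the subgroup $L\Z \times \Z^{d-1}$. For $0 \leq a < L$, let $X^a$ be its translate by $a$ along the first axis, and put $X' = \bigcup_a X^a$. This subshift has the required trace, and the supports of its nonzero configurations are at mutual distance at most some constant $c'$.

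The sets $X^a$ have only the zero configuration in common. Indeed, a nonzero configuration of $X^0$ has nonzero cells in both residue classes $4^t$ and $2 \cdot 4^t$ modulo $L$, for some $t$. No other ordered pair among $1,2,4,\ldots,2^{2k-1}$ has difference $4^t$ modulo $L$.

By compactness and periodicity, there is $\ell$ such that if $x \in X^a$ and $x_p \neq 0$, then $a$ is determined by $p$ and the restriction of $x$ to $B(p,\ell)$. Increase $\ell$ so that membership in each $X^a$ can be tested on balls of radius $\ell$.

Suppose $x$ agrees with an element of $X'$ on every ball of radius $3\ell+c'$. Each nonzero cell of $x$ then has a well-defined \emph{phase} $a$, and nonzero cells at distance at most $2\ell+c'$ have equal phases. Let $x^a$ be obtained by erasing the cells whose phase is not $a$. On each ball of radius $\ell$, it is zero or agrees with an element of $X^a$, so $x^a \in X^a$. If two of the $x^a$ were nonzero, there would be cells of different phases at distance at most $c'$. Hence $x = x^a$ for some $a$, and $X'$ is an SFT.
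\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Simulation}]
Rename each symbol $\gamma$ of $X_0$ as the $k_0$-tuple whose $i$th entry is $(\gamma,i)$ if $\psi(\gamma)_i \neq 0$, and $0$ otherwise. This renaming is injective and preserves supports. Let $X$ be the SFT obtained from the result by Lemma~\ref{lem:Tracks}. Put $\phi(0) = 0$ and $\phi(\gamma,i) = \psi(\gamma)_i$. Then $\phi^{-1}(0) = \{0\}$, and $\phi(T(X))$ is the set of tracks of columns of $Z$, which is $Y$ by Lemma~\ref{lem:Z}.
\end{proof}

Note that the SFT $X$ in this proof is cohesive.

\section{Variants of the construction}

\subsection{Removing the symbol map}

Let $Y$ contain $0^\Z$, and let $w$ be a word whose first symbol is nonzero. If the elements of $E \subset \Z$ are at least $2|w|$ apart, write $w^E$ for the sequence that has a copy of $w$ starting at each element of $E$ and zeros elsewhere. It determines $E$, as the set of nonzero positions preceded by $|w|$ zeros. Call such a set $E$ \emph{safe} if $w^{E'} \in Y$ for all $E' \subset E$.

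\begin{proposition}
\label{prop:Safe}
Let $Y$ be an effective subshift containing $0^\Z$. Suppose that for some $w$ and $k$, the support of every point of $Y$ is a union of $k$ safe sets. Then $Y$ is a $6$-trace.
\end{proposition}

\begin{proof}
Let $Y'$ consist of the points of $Y$ whose nonzero symbols have been colored with $k$ colors so that each color class is safe. Safety can be tested on finite subsets, so $Y'$ is an effective subshift. Forgetting the colors maps it onto $Y$.

Apply Theorem~\ref{thm:Simulation} to $Y'$, obtaining a cohesive SFT $X$ and a symbol map $\phi$. In any column of $X$, the set $E_\gamma$ of positions of a nonzero symbol $\gamma$ is contained in one color class, so it is safe.

Recode each column with the following tracks: its $\phi$-image without the colors, and $w^{E_\gamma}$ for each $\gamma \neq 0$. This is an injective block code that fixes the zero configuration and does not shrink supports, so its image is a cohesive SFT. All tracks belong to $Y$, and the first one takes every value in $Y$. Now apply Lemma~\ref{lem:Tracks}.
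\end{proof}

Let $Y \neq \{0^\Z\}$ be effective. If $Y$ is sparse, choose $w$ with $w^{\{0\}} \in Y$. Singletons are then safe, and the proposition applies. If $Y$ is hereditary, choose $w = 1$ and split each support into its even and odd elements. This proves Theorem~\ref{thm:Characterization} for sparse and hereditary subshifts, the case $Y = \{0^\Z\}$ being trivial.

\subsection{Periodic backgrounds}

Let $Y$ be effective with a universal period. It has finitely many periodic points $\omega$. Let $Y_\omega$ be the set of points of $Y$ that have \emph{background} $\omega$, meaning that they differ from $\omega$ in finitely many coordinates. These sets partition $Y$. If $q$ is a period of $\omega$, then cutting into blocks of length $q$ turns $Y_\omega$ into a sparse effective subshift with zero symbol $\omega_0 \cdots \omega_{q-1}$.

Choose one $\omega$ from each periodic orbit, and let $q$ be its least period. Realize the block version of $Y_\omega$ as a $6$-trace and expand the blocks vertically. We get an SFT for $\Z^5 \times q\Z$ whose set of columns is $Y_\omega$.

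Take the $q$ vertical translates of this set, for every chosen $\omega$. They are pairwise disjoint, because their columns have different backgrounds. By Lemma~\ref{lem:Union} their union is an SFT, and its trace is $Y$. This completes the first part of Theorem~\ref{thm:Characterization}.

\subsection{Three dimensions}

We now prove the second part. With two periodic points available, we can store an auxiliary planar configuration in periodic columns, as in \cite{PaSc15}. We use it to steer surfaces that have cliffs of all heights, like those of \cite{SaTo25}.

\begin{lemma}
\label{lem:Static}
Let $Y \subset A^\Z$ be a nonempty sparse effective subshift. There are $k$ and a $\Z^3$-SFT whose columns have the following tracks: one constant track, $k$ binary tracks in $X_{\leq 1}$, and an output track whose set of possible values is $Y$.
\end{lemma}

\begin{proof}
Let $k \geq 1$ bound the number of nonzero symbols in a point of $Y$. The constant track will hold a landscape and a program.

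\emph{The landscape.}
For $i,j \in \N$, let $i_n, j_n$ be their binary digits, and let $g_n = (j_n + j_{n+1}) \bmod 2$ be the Gray code digits of $j$. Define $\eta(i,j) = \sum_n i_n g_n$. Incrementing $j$ changes one Gray digit, so $\eta(i,j+1) - \eta(i,j) \in \{-1,0,1\}$. We label the edge from $(i,j)$ to $(i,j+1)$ with this difference.

If the lowest zero digit of $i$ is at position $n$, then
\[ \eta(i+1,j) - \eta(i,j) = g_n - \sum_{t<n} g_t. \]
Label the edge from $(i,j)$ to $(i+1,j)$ a \emph{tie} if $g_0 = \cdots = g_n = 0$, and a \emph{cliff} if $g_n = 0$ but it is not a tie. Then $\eta$ agrees across ties and differs across cliffs.

In an aligned square of side $2^n$, the digits $g_0,\ldots,g_{n-1}$ take all values. So the square has a row consisting of ties, and it has cliffs of each height $1,\ldots,n-1$.

A \emph{landscape} is an edge labeling of $\Z^2$ all of whose finite patterns occur in this labeling of $\N^2$. The labels are computed by a finite automaton from the binary expansions of $i$ and $j$. Hence they are the image of a fixed point of a $2 \times 2$ substitution under a symbol map \cite[Chapter~14]{AlSh03}. Subshifts generated by such substitutions are sofic \cite{Mo89}, so the landscapes form a sofic shift. By compactness, each landscape has a height function $\eta : \Z^2 \to \Z$ consistent with its labels.

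\emph{The program.}
A program assigns an instruction to each row $j \in \Z$. An instruction either shifts one binary track up or down by one step, or tests that two binary tracks are equal, or tests that they have no common $1$, or is a \emph{start instruction}. The last kind carries a function $\lambda : \{0,1\}^k \to A$ with $\lambda(0) = 0$.

There may be at most one start instruction. After it, the program goes through all triples $(a,a',n)$ of distinct track numbers $a,a'$ and $n \in \Z$, in a fixed computable order. It shifts track $a$ up by $n$, tests it against track $a'$, and shifts it back. Put $\beta(a,a',n) = 1$ if this test is for equality and $0$ otherwise, and put $\beta(a,a,n) = 1$ exactly when $n=0$. We require that for every $a$, the sequence
\begin{equation}
\label{eq:Output}
n \mapsto \lambda\bigl(\beta(a,1,n),\ldots,\beta(a,k,n)\bigr)
\end{equation}
belongs to $Y$. There are no other constraints. The programs form an effective subshift, to which Theorem~\ref{thm:Rows} applies.

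\emph{The SFT.}
The constant track holds SFT covers of a landscape and a program. From $(i,j)$ to $(i,j+1)$, each binary track is shifted by the edge label, plus the shift prescribed for it on row $j$. Each binary track is equal on the two sides of a tie, and has no $1$ at the same height on both sides of a cliff. All tests must succeed. The output track is the $\lambda$-image of the binary tracks on the start row, and zero on all other rows. These rules are local.

Suppose a binary track has two ones at distance $t > 0$ in some column. This column lies in a copy of an aligned square of side $2^{t+1}$. Through the row of ties, the two ones are carried to both sides of a cliff of height $t$. The program has shifted both sides equally, so the upper $1$ on one side meets the lower $1$ on the other, which is forbidden. Hence all binary tracks are in $X_{\leq 1}$.

Consider a column on the start row. If its binary tracks are empty, its output is $0^\Z \in Y$. If track $a$ has its $1$ at height $t$, the tests force track $a'$ to hold $\beta(a,a',n)$ at height $t+n$. The output is then a translate of \eqref{eq:Output}, so it lies in $Y$.

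Conversely, list the support of a nonzero $y \in Y$ as $t_1,\ldots,t_k$, with repetitions if needed. Let $\lambda$ send a vector whose first $1$ is in position $a$ to $y_{t_a}$, and let $\beta(a,a',n) = 1$ exactly when $t_{a'} = t_a+n$. Over any landscape, put the $1$ of track $a$ at height $t_a + \eta(i,j)$, plus the net shift made by the program since the start row. All rules hold, and a translate of $y$ appears as an output. Leaving all binary tracks empty gives the output $0^\Z$.
\end{proof}

Now let $Y$ be effective, with a universal period and at least two periodic points. Choose one $\omega$ from each periodic orbit. If $Y_\omega = \{\omega\}$, let $X_\omega$ consist of the configuration whose columns all equal $\omega$.

Otherwise choose a periodic point $\omega' \neq \omega$ of $Y$, and let $q$ be the least common period of $\omega$ and $\omega'$. Apply Lemma~\ref{lem:Static} to the $q$-block version of $Y_\omega$, and choose $w$ such that $w^{\{0\}}$ belongs to that subshift. Expanding the blocks, replace each column by the following list of columns of some fixed length $L$, placed along the first axis.
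\begin{itemize}
\item Two copies of $\omega'$.
\item A fixed-length code for the constant symbol, made of copies of $\omega$ and $\omega'$, in which each $\omega'$ lies between two copies of $\omega$.
\item The output track, and the $k$ binary tracks with their $1$ replaced by $w$.
\item Enough copies of $\omega$ that more than half of the list has background $\omega$.
\end{itemize}
This recoding is local and injective, so its image $X_\omega$ is an SFT for $L\Z \times \Z \times q\Z$. Its columns belong to $Y$ and include all of $Y_\omega$.

The distinct translates of all the sets $X_\omega$ are pairwise disjoint. Indeed, the majority background identifies the orbit of $\omega$. In the second case, the majority and minority backgrounds together determine the vertical offset modulo $q$, and the adjacent pairs of minority columns determine the horizontal offset modulo $L$. By Lemma~\ref{lem:Union}, the union of the translates is a $\Z^3$-SFT with trace $Y$. This proves Theorem~\ref{thm:Characterization}, and with it Theorem~\ref{thm:Main}.

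\subsection{Decision problems}

\begin{proof}[Proof of Corollary~\ref{cor:Complexity}]
A trace is sparse if and only if there is $k$ such that every word with more than $k$ nonzero symbols fails to extend to some finite box. This is a $\Sigma^0_3$ condition. The vertical shift is asymptotically nilpotent if and only if every column of every configuration is eventually zero, which is a $\Pi^1_1$ condition.

The SFT $X_0$ of Proposition~\ref{prop:Cover} can be computed from a machine defining $Y$. Its trace is sparse exactly when $Y$ is, and its columns are all eventually zero exactly when the points of $Y$ are. So it suffices to prove hardness for effective subshifts.

Given a computably enumerable set $I \subset \N$, define a binary subshift as follows. Every finite set of at least two ones must lie in a translate of $\{0,n,2n,\ldots,n^2\}$ for some positive $n \notin I$. (These progressions also appear in an example of \cite{Sa20}.) Each finite set has only finitely many candidates $n$, so the subshift is effective. It is sparse if and only if $I$ is cofinite, which is a $\Sigma^0_3$-complete property.

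Given a computable linear order $\prec$ on $\N$, forbid the word $10^m10^n1$ unless $n \prec m$. All points of the resulting subshift are eventually zero if and only if $\prec$ is a well-order, which is a $\Pi^1_1$-complete property.
\end{proof}

\section{Open questions}

We do not claim that the dimension six is optimal. The remaining part of the classification of sofic traces is the following.

\begin{question}
Is every nonempty sparse sofic shift a $3$-trace?
\end{question}

The geometry of webs takes four dimensions, and the other two only serve to store and check information. On the other hand, Theorem~\ref{thm:Simulation} fails in the plane, since no nontrivial sparse subshift is a $2$-trace.

\begin{question}
What is the least dimension in which Theorem~\ref{thm:Simulation} holds? In particular, can the computation be carried out inside a four-dimensional web?
\end{question}

The examples of \cite{SaTo25} are vertically deterministic, so they are spacetime subshifts of partial cellular automata. We have not tried to obtain this property.

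\begin{question}
Is every nonempty sparse effective subshift the trace of a vertically deterministic SFT in some dimension?
\end{question}

\end{document}
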